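# The Lichnerowicz problem for parabolic geometries of real rank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aldape proved that every Yamaguchi nonrigid parabolic model $(G,P)$ with $G$ simple of real rank at least 3 admits a closed, nonflat, locally homogeneous geometry with an essential automorphism. We complete this to a classification by proving that no other simple model does. In particular, we prove the Lorentzian Lichnerowicz conjecture for all closed locally conformally homogeneous manifolds. We also show that, without local homogeneity, closed nonflat essential geometries do exist in real rank 2.

## 1. Introduction

Manifolds are connected. Let $G$ be a Lie group with real simple Lie algebra $\mathfrak g$, and let $P$ be a proper parabolic subgroup. Write $\mathfrak g=\mathfrak g_-\oplus\mathfrak g_0\oplus\mathfrak p_+$ for the associated grading, with depth $k$ and grading element $E$. Fix a Cartan involution $\theta$ and a maximal split abelian subalgebra $\mathfrak a\ni E$ in its $(-1)$-eigenspace, with centralizer $\mathfrak m\oplus\mathfrak a$.

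A *geometry* of type $(G,P)$ means a regular normal Cartan geometry $(\mathcal G\to M,\omega)$. It is *locally homogeneous* if its local automorphisms act transitively on $M$. The model is *nonrigid* if $H^2(\mathfrak g_-,\mathfrak g)$ has a component of positive degree. Otherwise all its geometries are flat.

Let $\lambda:P\to\mathbb R$ be a character whose differential is Killing-dual to an element of $\mathfrak a$ on which no root of $\mathfrak p_+$ vanishes. A *scale* is a smooth function $s$ on $\mathcal G$ with $s(zp)=s(z)+\lambda(p)$ for some such $\lambda$. As in [Al], an automorphism, or a group of automorphisms, is *essential* if it preserves no scale. Smooth positive densities on $M$ are the scales for $\lambda=\log|\det\mathrm{Ad}_{\mathfrak g/\mathfrak p}|$.

### Previous results

In real rank 1, essential geometries are flat. This extension of the theorems of Ferrand, Obata and Schoen is due to Frances [F1] and Alt [Alt].

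In real rank at least 3, closed nonflat essential examples were found by Frances [F2], Case–Curry–Matveev [CCM] and Erickson [E]. The most general result is the following.

**Theorem (Aldape [Al]).** *If $(G,P)$ is nonrigid and $\operatorname{rk}_{\mathbb R}\mathfrak g\ge3$, there is a closed, nonflat, locally homogeneous geometry of type $(G,P)$ with an essential automorphism.*

Real rank 2 is left open in [E] and [Al]. It includes the Lorentzian Lichnerowicz conjecture, which states that a closed Lorentzian manifold of dimension at least 3 with essential conformal group is conformally flat. For analytic metrics, the conjecture is known in dimension 3 [FM] and for finite fundamental group [MP].

For locally conformally homogeneous manifolds, Leistner–Mehidi–Zeghib [LMZ], extending work of Alekseevsky–Galaev, reduced the conjecture to manifolds modelled on homogeneous plane waves. Mehidi [Me] proved it for the complete ones and posed the incomplete case as a problem. The analogous question for closed CR manifolds with Lorentzian Levi form is left open in [CCM].

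### New results

**Theorem 1 (classification).** *The following are equivalent.*

1. *Some closed, nonflat, locally homogeneous geometry of type $(G,P)$ has an essential automorphism.*
2. *Some such geometry has an essential automorphism group.*
3. *The model $(G,P)$ is nonrigid and $\operatorname{rk}_{\mathbb R}\mathfrak g\ge3$.*

The implication $3\Rightarrow1$ is Aldape's theorem, and $1\Rightarrow2$ is trivial. The new implication $2\Rightarrow3$ follows from our main result.

**Theorem 2 (rigidity).** *If $\operatorname{rk}_{\mathbb R}\mathfrak g\le2$, the full automorphism group of a closed, nonflat, locally homogeneous geometry of type $(G,P)$ preserves a smooth positive density.*

No completeness assumption is made. A density determines a metric in a conformal class, and a contact form up to sign on a CR manifold. Taking $\mathfrak g=\mathfrak{so}(2,n)$ or $\mathfrak{su}(2,n)$ therefore gives the next statement.

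**Corollary 3.** *The Lorentzian Lichnerowicz conjecture holds for all closed, locally conformally homogeneous manifolds. A closed, locally homogeneous CR manifold with Lorentzian Levi form and an essential CR vector field is locally CR flat.*

The existence of closed nonflat essential geometries does extend to rank 2 once local homogeneity is dropped. To my knowledge, the following are the first such examples.

**Theorem 4 (examples in rank 2).** *Let $G$ be connected with finite centre, let $\mathfrak p$ be a minimal parabolic subalgebra, and let $\mathfrak g$ be one of*
$$\mathfrak{so}(2,n)\ (n\ge3),\qquad \mathfrak{so}_5(\mathbb C),\qquad \mathfrak g_{2(2)},\qquad \mathfrak g_2(\mathbb C),\qquad \mathfrak{sl}_3(\mathbb C).$$
*Then there is a closed, nonflat, real-analytic geometry of type $(G,P)$ with an essential automorphism. In the first two cases there is an essential flow.*

For the other nonrigid models of rank 2, including Lorentzian conformal structures, we do not decide the problem without local homogeneity.

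Section 2 contains the global part of the proof of Theorem 2, and Sections 3 and 4 contain the algebraic part. Section 5 proves Theorem 4.

## 2. Invariant densities for contracting isotropy

Let $K=(C\times A)\ltimes U$, where $C$ is compact, $A=\{a_t=\exp tD\}\cong\mathbb R$, and $U$ is simply connected nilpotent. Let $\mathfrak j\supset\mathfrak k$ be a Lie algebra on which $K$ acts by automorphisms extending the adjoint action.

Let $\mathcal K\to M$ be a principal $K$-bundle over a closed manifold, with a flat $\mathfrak j$-valued Cartan connection $\omega$. Assume that $\operatorname{ad}D$ is diagonalizable over $\mathbb R$, with eigenspaces $\mathfrak j_\nu$, and has positive trace on $\mathfrak j/\mathfrak k$.

**Proposition 5.** *The group $\mathrm{Aut}(\mathcal K,\omega)$ preserves a smooth positive density on $M$ in each of these cases:*

* *(i) $U=1$;*
* *(ii) the eigenvalues of $\operatorname{ad}D$ are nonnegative on $\mathfrak j$ and positive on $\mathfrak u$.*

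The radius function in §2.3 is modelled on the one Fried used for similarity manifolds [Fr]. The additional difficulty here is the unipotent isotropy $U$.

### 2.1. Preliminaries and case (i)

Put $\chi(ca_tu)=t$. Call a smooth function $h$ on $\mathcal K$ a *height* if $h(zg)=h(z)+\chi(g)$ for $g\in K$. The character $\log|\det\mathrm{Ad}_{\mathfrak j/\mathfrak k}|$ is a positive multiple of $\chi$, so heights correspond to positive densities.

For an automorphism $\phi$, the function $h\circ\phi-h$ descends to $M$ and is proportional to the logarithmic Jacobian of $\phi$. It is therefore bounded. It vanishes somewhere because $\phi$ preserves total volume.

The automorphism group is a closed group of isometries of the metric defined by the parallelism $\omega$. It therefore acts properly on $\mathcal K$, which gives the following criterion.

> $(*)$ If some compact $\mathcal D\subset\mathcal K$ meets $\phi(\mathcal D)$ for every automorphism $\phi$, then the automorphism group is compact. It then preserves a density, by averaging.

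Since $K/C$ is contractible, there is a reduction $\mathcal C\subset\mathcal K$ to $C$. It is compact, and $(x,t,u)\mapsto xa_tu$ identifies $\mathcal C\times\mathbb R\times U$ with $\mathcal K$. Fix the height $h(xa_tu)=t$.

If $U=1$, then $\mathcal C=\{h=0\}$. Since $h\circ\phi-h$ vanishes somewhere, $(*)$ holds with $\mathcal D=\mathcal C$. This proves case (i). Assume (ii) from now on.

For $X\in\mathfrak j$, put $\tilde X=\omega^{-1}(X)$, and write $z\exp X$ for its time-one flow where defined. This flow pulls $\omega$ back to $e^{-\operatorname{ad}X}\omega$.

The sum $\mathfrak n=\mathfrak j_{>0}$ is a nilpotent ideal containing $\mathfrak u$. For a $K$-invariant subalgebra $\mathfrak u\subset\mathfrak v\subset\mathfrak n$, a *$\mathfrak v$-leaf* is a leaf of the distribution $\omega^{-1}(\mathfrak v)$. These leaves are $U$-invariant and are permuted by $K$. Call a leaf *bounded* if $h$ is bounded above on it.

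For $\xi\in\mathfrak j_\nu$, let $\hat\xi$ be the $U$-invariant vector field which, along $\mathcal CA$, is tangent to $\mathcal CA$ and satisfies $\omega(\hat\xi)\in\xi+\mathfrak u$. Then
$$\omega(\hat\xi)\in\xi+\mathfrak u+\mathfrak j_{>\nu}\ \text{ everywhere},\qquad (R_g)_*\hat\xi=\widehat{\mathrm{Ad}(g^{-1})\xi}\quad(g\in CA).$$
In the coordinates $(x,t,u)$, the field $\hat\xi$ has no $u$-component and equals $e^{\nu t}$ times a field depending only on $x$. Its trajectories therefore continue as long as $h$ stays bounded. Let $T_\xi$ denote its time-one map.

### 2.2. Moving between bounded leaves

Fix an eigenvalue $\nu>0$ and put
$$\mathfrak v=\mathfrak u+\mathfrak j_{>\nu},\qquad \mathfrak w=\mathfrak u+\mathfrak j_{\ge\nu}=Z\oplus\mathfrak v,$$
where $Z\subset\mathfrak j_\nu$ is $C$-invariant. Let $V\subset W$ be the corresponding simply connected groups. Since $[\mathfrak w,\mathfrak w]\subset\mathfrak v$, the $Z$-component $\zeta$ of $\omega$ is a closed 1-form on each $\mathfrak w$-leaf. For $\xi\in Z$ we have $\zeta(\hat\xi)=\xi$.

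Put $\rho=e^{-\nu h}$. Each function $\hat\xi\rho$ is bounded, so we can choose a $C$-invariant norm on $Z$ with $|\hat\xi\rho|\le|\xi|$. Then $T_\xi$ is defined on $\{\rho>|\xi|\}$, and
$$|\rho\circ T_\xi-\rho|\le|\xi|.\tag{1}$$

The *length* of a path $\gamma$ in a $\mathfrak w$-leaf is $\int|\zeta(\dot\gamma)|$. Right translation by $g\in K$ multiplies both $\rho$ and lengths by $e^{-\nu\chi(g)}$. For a $\mathfrak v$-leaf $L$, put $\rho(L)=\inf_L\rho$. Thus $L$ is bounded exactly when $\rho(L)>0$.

**Lemma 6.** *Let $L$ be a bounded $\mathfrak v$-leaf, and let $\xi\in Z$ satisfy $|\xi|<\rho(L)/2$.*

* *(a) Let $\gamma$ be a path in a $\mathfrak w$-leaf starting on $L$, and put $x(s)=\int_0^s\zeta(\dot\gamma)$. If $|x(s)|<\rho(L)/2$ for all $s$, then $\gamma(s)\in T_{x(s)}L$ for all $s$.*
* *(b) The set $T_\xi L$ is a bounded $\mathfrak v$-leaf.*
* *(c) The fields $\tilde X$, $X\in\mathfrak v$, are complete on $L$. Hence they integrate to a transitive right action of $V$ on $L$.*
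* *(d) Let $z\in L$ and $X\in\xi+\mathfrak v$. Let $g(s)\in W$ solve $g^{-1}\dot g=\omega(\frac d{ds}T_{s\xi}z)$ with $g(0)=1$. Then $z\exp X$ is defined and equals $T_\xi(z)\,v$, where $v=g(1)^{-1}\exp X\in V$.*

*Proof.* (a) The path $\gamma_0(s)=T_{-x(s)}\gamma(s)$ is defined while $\rho(\gamma(s))>|x(s)|$. Since $\zeta$ is closed, $\zeta(\dot\gamma_0)=0$, so $\gamma_0$ stays in $L$. By (1),
$$\rho(\gamma(s))\ge\rho(L)-|x(s)|.$$
This inequality passes to limits in $s$, and its right side exceeds $|x(s)|$. So $\gamma_0$ is defined for all $s$.

(b) The map $T_\xi$ preserves $\zeta$, so it sends $L$ into a leaf. It is onto by (a), and the image is bounded by (1).

(c) and (d). We use downward induction on $\nu$. For the largest eigenvalue, $\mathfrak v=\mathfrak u$ and (c) is clear.

Assume (c). The element $v(s)=g(s)^{-1}\exp sX$ lies in $V$, because both $g(s)$ and $\exp sX$ project to $s\xi$ in $W/V\cong Z$. By (b) and (c), the curve $T_{s\xi}(z)v(s)$ is defined. Its $\omega$-velocity is
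$$\mathrm{Ad}(v^{-1})(g^{-1}\dot g)+v^{-1}\dot v=X.$$
This proves (d). On a bounded $\mathfrak w$-leaf, (d) gives each $\tilde X$, $X\in\mathfrak w$, a uniform time of existence. This is (c) for the next smaller eigenvalue. ∎

### 2.3. Case (ii) when no $\mathfrak n$-leaf is bounded

All $\mathfrak u$-leaves are bounded. We can therefore choose $\nu$ so that some $\mathfrak v$-leaf is bounded but no $\mathfrak w$-leaf is. We verify $(*)$.

**Step 1: an invariant radius.** For a $\mathfrak v$-leaf $L$, let $r(L)$ be the infimum of the lengths of paths, defined on $[0,1)$ and lying in a $\mathfrak w$-leaf, which start on $L$ and along which $\inf\rho=0$. An automorphism $\phi$ preserves lengths and changes $h$ by a bounded function. Hence $r(\phi L)=r(L)$.

There is $b\ge1$ such that, for all $L$,
$$\rho(L)/2\le r(L)\le b\,\rho(L).\tag{2}$$
The lower bound follows from Lemma 6(a) and (1).

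For the upper bound, every point of $\mathcal C$ is joined within its $\mathfrak w$-leaf to a point where $\rho<1/2$. By compactness of $\mathcal C$, these paths can be chosen with lengths at most a constant $b/2$. Translating by $K$, every $z$ is joined to a point where $\rho<\rho(z)/2$ by a path of length at most $b\rho(z)/2$. Concatenating infinitely many such paths proves (2).

**Step 2: a sequence of leaves.** Put $\epsilon=1/(4b)$ and suppose $r(L)=1$. Then $\epsilon\le\rho(L)/4$. By Lemma 6(a) and (1), each path in the definition of $r(L)$ reaches a first time at which $|x(s)|=\epsilon$. At that time it lies on $T_{x(s)}L$. Conversely, $L$ is joined to $T_\xi L$ by a path of length $|\xi|$. Therefore
$$1=\epsilon+\inf_{|\xi|=\epsilon}r(T_\xi L).$$
The path $s\mapsto T_{\xi+s(\xi'-\xi)}z$ has length $|\xi'-\xi|$. So $r(T_\xi L)$ is continuous in $\xi$, and the infimum is attained.

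Let $a\in A$ satisfy $e^{-\nu\chi(a)}=1-\epsilon$, so that $\chi(a)>0$. Translate a bounded leaf by $A$ to obtain $L_0$ with $r(L_0)=1$. Iteration gives leaves $L_i$ and vectors $\xi_i\in Z$ with
$$r(L_i)=1,\qquad|\xi_i|=\epsilon,\qquad L_{i+1}a=T_{\xi_i}L_i.$$

For $|\xi|=\epsilon$, put $F_\xi(z)=za\exp(-\xi)$. Since $\epsilon<(1-\epsilon)/(2b)$, Lemma 6(d) shows that $F_\xi$ is defined on every leaf with $r=1$. It also shows that $F_{\xi_i}(L_{i+1})\subset L_i$.

Call $z_n,z_{n-1},\dots,z_0$ a *chain* if every $z_i$ lies on a leaf with $r=1$ and $z_i=F_{\eta_i}(z_{i+1})$ for some $\eta_i\in Z$ with $|\eta_i|=\epsilon$. Automorphisms send chains to chains.

By (2), each $L_n$ meets the compact set
$$\mathcal E_0=\{y\in\mathcal CA:\ 1/b\le\rho(y)\le3\}.$$
So there are arbitrarily long chains with $z_n\in\mathcal E_0$.

**Step 3: contraction along chains.** We claim that there is a compact set $\mathcal D$ with the following property: for every compact $\mathcal E\subset\mathcal K$, all sufficiently long chains with $z_n\in\mathcal E$ have $z_0\in\mathcal D$.

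For $|\xi|=\epsilon$, let $\Theta_\xi$ be the automorphism of $V$ with differential $e^{\operatorname{ad}\xi}\mathrm{Ad}(a^{-1})$. On leaves with $r=1$,
$$F_\xi(zv)=F_\xi(z)\,\Theta_\xi(v).$$
These differentials are uniformly bounded and block triangular for the eigenspaces of $D$. Their diagonal blocks are fixed scalars in $(0,1)$. After rescaling the eigenspaces, we obtain a left-invariant Riemannian distance $d$ on $V$ for which every $\Theta_\xi$ is $\vartheta$-Lipschitz, with a common $\vartheta<1$.

Given a chain, write $z_n=y_nv_n$ with $y_n\in\mathcal CA$ and $v_n\in U$. Define $y_i=T_{-\eta_i}(y_{i+1}a)\in\mathcal CA$. By Lemma 6(d), $z_i=y_iv_i$ with $v_i=w_i\Theta_{\eta_i}(v_{i+1})$. Here $w_i\in V$ is a continuous function of $(y_{i+1},\eta_i)$, defined whenever $\rho(y_{i+1})\ge1/b$. Thus
$$1/b\le\rho(y_i)\le(1-\epsilon)\rho(y_{i+1})+\epsilon,\qquad d(1,v_i)\le d(1,w_i)+\vartheta\,d(1,v_{i+1}).$$

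After a number of steps depending only on $\mathcal E$, we have $\rho(y_i)\le2$, and $d(1,v_i)$ is bounded in terms of $\mathcal E$. From then on $d(1,w_i)\le R$, with $R$ independent of $\mathcal E$. Every sufficiently long chain therefore has $d(1,v_0)\le R':=1+R/(1-\vartheta)$, and $y_0$ lies in
$$\mathcal B=\{y\in\mathcal CA:\ \rho(y)\le2,\ \ \rho\ge1/b\text{ on the $\mathfrak v$-leaf of }y\}.$$
The condition on the leaf is closed, so $\mathcal B$ is compact. The map $(y,v)\mapsto yv$ is defined on $\mathcal B\times V$ by Lemma 6(c). It is continuous because it is the time-one flow of $\widetilde{\log v}$. Hence
$$\mathcal D=\{yv:\ y\in\mathcal B,\ d(1,v)\le R'\}$$
is compact, which proves the claim.

Given an automorphism $\phi$, apply the claim to $\mathcal E=\mathcal E_0\cup\phi(\mathcal E_0)$. A long chain starting in $\mathcal E_0$ and its image under $\phi$ give $z_0\in\mathcal D$ and $\phi(z_0)\in\mathcal D$. So $(*)$ holds.

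### 2.4. Case (ii) when some $\mathfrak n$-leaf is bounded

Let $m(z)\in(-\infty,\infty]$ be the supremum of $h$ on the $\mathfrak n$-leaf of $z$. Then $m(zg)=m(z)+\chi(g)$.

Let $J_0$ be a Lie group with Lie algebra $\mathfrak j/\mathfrak n\cong\mathfrak j_0$. The form $\omega\bmod\mathfrak n$ satisfies the Maurer–Cartan equation. Locally it is therefore induced by a submersion $f$ to $J_0$ whose fibres are the plaques of the $\mathfrak n$-foliation.

For $\xi\in\mathfrak j_0$, we have $|\hat\xi h|\le|\xi|$ in a suitable norm, so $\hat\xi$ is complete. Moreover $f\circ T_\xi=f\cdot\exp\xi$ for small $\xi$. Thus $T_\xi$ permutes the $\mathfrak n$-leaves, and
$$m-|\xi|\le m\circ T_\xi\le m+|\xi|.$$
Every point near $z$ lies on the leaf of some $T_\xi z$ with $\xi$ small. So $\{m<\infty\}$ is open, closed, nonempty and $K$-invariant. It follows that $m$ is finite everywhere and continuous.

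Choose a smooth $C$-invariant probability density $\psi$ on $\mathfrak j_0$ supported near $0$, and set
$$h'(z)=\int_{\mathfrak j_0}m(T_\xi z)\,\psi(\xi)\,d\xi .$$
This function is constant on $\mathfrak n$-leaves and satisfies $h'(zg)=h'(z)+\chi(g)$. If the support of $\psi$ is small enough, then near each point of the compact set $\mathcal C$ it is the pullback by $f$ of a convolution on $J_0$. So $h'$ is smooth there, and hence everywhere by equivariance.

Consider $\tilde X_1\cdots\tilde X_lh'$ with $l\ge1$. Since $\mathfrak n$ is an ideal, this function is constant on $\mathfrak n$-leaves and vanishes if some $X_i\in\mathfrak n$. If all $X_i\in\mathfrak j_0$, it is $AU$-invariant, hence bounded.

Automorphisms preserve the fields $\tilde X$. The functions $c_\phi=h'\circ\phi-h'$ on $M$ therefore have derivatives of each positive order bounded independently of $\phi$. Each $c_\phi$ also vanishes somewhere. So their closed convex hull in $C^0(M)$ is compact and consists of smooth functions.

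The automorphism group acts on this hull by the affine isometries $c\mapsto c\circ\phi+c_\phi$. By Kakutani's theorem, an equicontinuous group of affine maps of a nonempty compact convex set has a fixed point $c$. Then $h'+c$ is an invariant height. This completes the proof of Proposition 5. ∎

## 3. Harmonic curvature in real rank two

We use Kostant's theorem [CS, Theorem 3.3.5]. The complexified harmonic subspace of $\Lambda^2\mathfrak p_+\otimes\mathfrak g$ is a sum of irreducible $\mathfrak g_0^{\mathbb C}$-modules, which we call *components*. They have lowest weight vectors
$$e_{\alpha_i}\wedge e_{s_i\alpha_j}\otimes e_{-s_is_j\mu}.$$
Here $\mu$ is the highest root of a simple ideal of $\mathfrak g^{\mathbb C}$, the simple root $\alpha_i$ is crossed, and the simple root $\alpha_j\ne\alpha_i$ is crossed or adjacent to $\alpha_i$. With $\mu^i=\mu(\alpha_i^\vee)$, the lowest weight is
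$$(1+\mu^i)\alpha_i+(1+\mu^j)s_i\alpha_j-\mu .\tag{3}$$
Its value on $E$ is the *degree* of the component. If $\mathfrak g^{\mathbb C}$ is simple, each component occurs only once in the complexification of $\Lambda^*\mathfrak p_+\otimes\mathfrak g$.

In this section $\mathfrak g$ has real rank 2.

**Lemma 7.** *Suppose that the restriction of (3) to $\mathfrak a$ has positive coefficients on both simple restricted roots. Then $\mathfrak g$ is $\mathfrak{sl}_3$ or $\mathfrak{sp}_4$ over $\mathbb R$ or $\mathbb C$. The restriction equals $3\gamma+\gamma'$, where $\gamma=\alpha_i|_{\mathfrak a}$ is long and $\gamma'$ is the other simple root.*

*Proof.* Let $m'\ge1$ be the coefficient of $\gamma'$ in $\mu|_{\mathfrak a}$. Positivity of the $\gamma'$-coefficient in (3) requires $\alpha_j|_{\mathfrak a}=\gamma'$ and $\mu^j\ge m'$.

Outside types $A$ and $C$, the only node with $\mu^j\ne0$ has $\mu^j=1$ and coefficient 2 in $\mu$. These types are excluded.

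In type $C$, $\alpha_j$ must be the first node. This node restricts to zero in $\mathfrak{sp}(2,n)$, which leaves $\mathfrak{sp}_4$ over $\mathbb R$ or $\mathbb C$.

In type $A$, $\alpha_j$ must be an end node, and $\mu^j=1$. This node restricts to zero in $\mathfrak{sl}_3(\mathbb H)$ and has $m'=2$ in $\mathfrak{su}(2,n)$. This leaves $\mathfrak{sl}_3$ over $\mathbb R$ or $\mathbb C$.

In the remaining cases $\gamma$ is long and has coefficient 1 in $\mu|_{\mathfrak a}$. If $\alpha_i$ and $\mu$ belong to different simple ideals, the $\gamma$-coefficient of (3) is zero. Otherwise (3) restricts to $3\gamma+\gamma'$. ∎

For maximal $\mathfrak p$, let $\beta$ be the crossed simple restricted root, let $\alpha$ be the other one, and put $c=-\beta(\alpha^\vee)$.

**Lemma 8.** *Let $\mathfrak p$ be maximal. A component of degree $p$ with $cp\ge3$ is of one of the following kinds.*

* *(I) $\mathfrak g$ is split or complex, and $\alpha_i,\alpha_j,\mu$ belong to the same simple ideal of $\mathfrak g^{\mathbb C}$.*
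* *(II) $\mathfrak g=\mathfrak g_2(\mathbb C)$, $c=3$, $p=1$, and the component is $S^6\mathbb C^2\boxtimes S^3\mathbb C^2$ as an $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$-module.*
* *(III) $c=p=2$, and $\mathfrak p$ is the stabilizer of an isotropic line in $\mathfrak{so}(2,n)$ with $n\ge4$, or in $\mathfrak{su}(2,n)$ or $\mathfrak{sp}(2,n)$ with $n\ge3$.*

*Proof.* The table lists all simple algebras of real rank 2 that are neither split nor complex. For each of the two maximal parabolics it gives the crossed nodes, in Bourbaki numbering, and the pair $(c,p_{\max})$. Here $p_{\max}$ is the largest degree obtained from (3).

| $\mathfrak g$ | first parabolic | second parabolic |
|---|---|---|
| $\mathfrak{sl}_3(\mathbb H)$ | $\{2\}$: $(1,2)$ | $\{4\}$: $(1,2)$ |
| $\mathfrak{su}(2,2)\cong\mathfrak{so}(2,4)$ | $\{2\}$: $(2,2)$ | $\{1,3\}$: $(1,2)$ |
| $\mathfrak{su}(2,n)$, $n\ge3$ | $\{1,n+1\}$: $(2,2)$ | $\{2,n\}$: $(1,1)$ |
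| $\mathfrak{so}(2,n)$, $n\ge5$ | $\{1\}$: $(2,2)$ | $\{2\}$: $(1,1)$ |
| $\mathfrak{sp}(2,2)$ | $\{2\}$: $(1,2)$ | $\{4\}$: $(2,1)$ |
| $\mathfrak{sp}(2,n)$, $n\ge3$ | $\{2\}$: $(2,2)$ | $\{4\}$: $(1,\le1)$ |
| $\mathfrak{so}^*(10)$ | $\{2\}$: $(2,1)$ | $\{4,5\}$: $(1,0)$ |
| $\mathfrak e_{6(-14)}$ | $\{2\}$: $(2,1)$ | $\{1,6\}$: $(1,0)$ |
| $\mathfrak e_{6(-26)}$ | $\{1\}$: $(1,1)$ | $\{6\}$: $(1,1)$ |

Only the entries $(2,2)$ allow $cp\ge3$, and they give (III).

Now let $\mathfrak g$ be complex, and suppose that (I) fails. If $\alpha_i$ and $\alpha_j$ lie in different ideals, the degree is $p'=2+\mu(\beta^\vee)-k$. If both lie in the ideal not containing $\mu$, it is $p''=1-\alpha(\beta^\vee)-k$. The triple $(c,p',p'')$ is

* $(1,2,1)$ for $A_2$;
* $(1,2,1)$ and $(2,1,1)$ for $C_2$, with $\beta$ short and long respectively;
* $(1,-1,1)$ and $(3,1,0)$ for $G_2$, with $\beta$ short and long respectively.

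Only the last triple allows $cp\ge3$. There (3) takes the values $-6$ and $-3$ on the two copies of $\alpha^\vee$, which gives (II). ∎

## 4. Proof of Theorem 2

We reduce the theorem to Proposition 5. The use of the graded symmetry algebra follows Kruglikov–The [KT]. For Lorentzian conformal structures, the local conclusions below agree with [LMZ].

### 4.1. Reduction to the isotropy group

Extend the structure group along $\mathrm{Ad}$ to the stabilizer of $\mathfrak p$ in $\mathrm{Aut}(\mathfrak g)$. Local and global automorphisms induce automorphisms of the extension with the same base maps. So we may assume that $P$ is this real algebraic group.

Let $\Phi_l$ be the equivariant map on $\mathcal G$ consisting of the curvature function $\kappa$ and its derivatives of order at most $l$ along $\omega$-constant fields. By local homogeneity, its image is a single $P$-orbit.

Fix $z_0\in\mathcal G$. The stabilizers of $\Phi_l(z_0)$ form a decreasing sequence of algebraic groups, so they equal a fixed group $K$ for large $l$. The level set $\mathcal K$ of $\Phi_l$ through $z_0$ is then a principal $K$-subbundle. It is independent of large $l$ and is preserved by all automorphisms.

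Since $\Phi_{l+1}$ is constant on $\mathcal K$, the subspace
$$\mathfrak j=\omega(T_z\mathcal K)=\{X\in\mathfrak g:\ \tilde X\Phi_l(z)=0\}$$
does not depend on $z\in\mathcal K$. It satisfies $\mathfrak j+\mathfrak p=\mathfrak g$ and $\mathfrak j\cap\mathfrak p=\mathfrak k$. From now on write $\kappa=\kappa(z_0)\ne0$. The structure equation shows that
$$[X,Y]'=[X,Y]-\kappa(X,Y)\tag{4}$$
is a Lie bracket on $\mathfrak j$, and that $\omega|_{\mathcal K}$ is a flat Cartan connection for this bracket.

Let $\delta=\log|\det\mathrm{Ad}_{\mathfrak g/\mathfrak p}|$. If $\delta$ vanishes on $K$, then $\mathcal K$ defines an invariant density and we are done. Assume otherwise.

Every split torus of $K$ is $P$-conjugate into $\exp\mathfrak a$. No conjugate of $\mathfrak k$ contains $E$, because the curvature is nonzero and has positive degree. So the real rank of $K$ is less than that of $\mathfrak g$.

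A Levi factor of $K$ carries the nontrivial character $\delta$, so it has a central split torus. Hence $\mathfrak g$ has real rank 2 and $K=(C\times A)\ltimes U$ as in Section 2, with $U$ the unipotent radical. After changing $z_0$, we can take $A=\exp\mathbb RD$ with $D\in\mathfrak a$ and $\delta(\exp D)>0$. Put $H=-D$. Then $H$ and $E$ span $\mathfrak a$.

Let $\Omega\ne0$ be the lowest homogeneous part of $\kappa$, of degree $p\ge1$. It is harmonic [CS, Theorem 3.1.12]. It is an $\mathfrak a$-weight vector, with weight $\tau$ determined by
$$\tau(H)=0,\qquad\tau(E)=p.$$

Let $\mathfrak s=\bigoplus\mathfrak s_i\subset\mathfrak g$ be the associated graded space of $\mathfrak j$ for the filtration of $\mathfrak g$. By (4) and regularity, $\mathfrak s$ is a subalgebra containing $\mathfrak g_-$. Its part $\mathfrak s_0$ is the projection of $\mathfrak k$ to $\mathfrak g_0$, and it annihilates $\Omega$.

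The space $\mathfrak s$ is stable under $H$ and $E$, so it is a sum of $\mathfrak a$-weight spaces. If $0\ne X\in\mathfrak s\cap\mathfrak g_\gamma$ with $\gamma(E)>0$, then $[X,\theta X]\in\mathfrak s_0$ is a nonzero multiple of $\gamma^\vee$. Therefore
$$\mathfrak s\cap\mathfrak g_\gamma\ne0\ \text{ and }\ \gamma(E)>0\quad\Longrightarrow\quad\tau(\gamma^\vee)=0.\tag{5}$$

### 4.2. Minimal parabolics

Suppose $\mathfrak s\cap\mathfrak p_+\ne0$. Bracketing with $\mathfrak g_{-1}$ gives $\mathfrak s_1\ne0$. By (5), $\tau$ is orthogonal to a simple restricted root. Since $\tau(E)>0$, both coefficients of $\tau$ are positive.

Here $\mathfrak a$ is central in $\mathfrak g_0$, so $\tau$ is the restriction of a weight (3). Lemma 7 gives $\tau=3\gamma+\gamma'$. But this weight takes the value $5$ on $\gamma^\vee$, and $-1$ or $-4$ on $\gamma'^\vee$. This is a contradiction.

So $\mathfrak k\cap\mathfrak p_+=0$. Every nilpotent element of a minimal parabolic lies in $\mathfrak p_+$. Hence $U=1$, and Proposition 5(i) applies.

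### 4.3. Maximal parabolics

Conjugate by the reflection in $\alpha$ if necessary, and rescale $H$, so that $\alpha(H)=1$. Then $H=sE+\frac12\alpha^\vee$, and $\delta(\exp D)>0$ gives $s>0$. Hence
$$\tau(\alpha^\vee)=-2sp<0.$$
In a finite-dimensional $\mathfrak{sl}_2$-module, the raising operator is injective on negative weight spaces. So no nonzero element of $\mathfrak g_\alpha$ or $\mathfrak g_{2\alpha}$ annihilates $\Omega$. Thus
$$\mathfrak s_0\subset\mathfrak m\oplus\mathfrak a\oplus\mathfrak l,\qquad\text{where }\ \mathfrak l=\mathfrak g_{-\alpha}\oplus\mathfrak g_{-2\alpha}.\tag{6}$$

Suppose $0\ne X\in\mathfrak s\cap\mathfrak g_\gamma$ with $\gamma(E)>0$. By (5), $\gamma^\vee$ is a multiple of $H$. The multiple is positive, since both pair positively with $E$. So $\alpha(\gamma^\vee)>0$, and $\mathfrak{sl}_2$-theory gives $\mathfrak g_\alpha=[X,\mathfrak g_{\alpha-\gamma}]\subset\mathfrak s$. This contradicts (6).

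Hence $\mathfrak s=\mathfrak g_-\oplus\mathfrak s_0$, and $\mathfrak k$ projects isomorphically onto $\mathfrak s_0$. The elements of $\mathfrak u$ are nilpotent, so $\mathfrak u$ projects into $\mathfrak l$. Thus $D$ has positive eigenvalues on $\mathfrak u$.

If $U=1$, apply Proposition 5(i). If $\beta(H)\ge0$, all eigenvalues of $D$ on $\mathfrak j$ are nonnegative, and Proposition 5(ii) applies. It remains to exclude the case
$$U\ne1,\qquad\beta(H)<0.$$

In this case some nonzero $Y$ in $\mathfrak g_{-\alpha}$ or $\mathfrak g_{-2\alpha}$ annihilates $\Omega$. Write $\tau=p\beta+q\alpha$. The integer $q=-p\beta(H)$ is positive, and $\tau(\alpha^\vee)=2q-cp<0$. So
$$1\le q<cp/2.$$
In particular $cp\ge3$. Apply Lemma 8 to a component on which $\Omega$ has nonzero projection.

**Case (I).** The component is an irreducible $\mathfrak{sl}_2$-module on which $Y$ acts as a lowering operator. So $\tau$ is its lowest weight. By Lemma 7, $\tau=3\beta+\alpha$ and $k=1$.

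The eigenvalues of $H$ on $\mathfrak g_i$ are then congruent to $-i/3$ modulo $\mathbb Z$. The $H$-invariant subspace $\mathfrak j$ is therefore graded, so $\mathfrak j=\mathfrak s\subset\mathfrak g_{-1}\oplus\mathfrak g_0$. By (4), the values of $\kappa$ have no $\mathfrak g_1$-part. But $\Omega$ has degree 3, so it is exactly that part. This is a contradiction.

**Case (II).** Here $q=1$ and $\tau(\alpha^\vee)=-1$. Under the $\mathfrak{sl}_2$ spanned by $Y,\theta Y,\alpha^\vee$, the component is
$$S^6\otimes S^3=S^9\oplus S^7\oplus S^5\oplus S^3.$$
It has no lowest weight vector of weight $-1$. This is a contradiction.

**Case (III).** Here $q=1$ and $\beta(H)=-\frac12$. The eigenvalues of $D$ are $-\frac12,\frac12,\frac32$ on $\mathfrak g_{-1}$, and $\mp1$ on $\mathfrak g_{\pm2}$. On $\mathfrak g_0$ they are integers, with positive part $\mathfrak l$ and zero part $\mathfrak m\oplus\mathfrak a$. For the eigenspaces $\mathfrak j_\nu$ this gives three facts.

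* The half-integer eigenspaces sum to the graph of a $D$-equivariant map $\mathsf P:\mathfrak g_{-1}\to\mathfrak g_1$.
* We have $\mathfrak j_0=\mathfrak c\oplus\mathbb RD\subset\mathfrak m\oplus\mathfrak a$, where $\mathfrak c$ is the Lie algebra of $C$.
* The other integer eigenspaces lie in $\mathfrak g_{-2}\oplus\mathfrak l$.

We first show that $[\mathfrak j_{-1/2},\mathfrak j_{1/2}]'=0$. Let $\mathfrak r$ be the radical of $\mathfrak j$. Since $\mathfrak j/\mathfrak r$ is perfect, some $D'\in\mathfrak j_0\cap[\mathfrak j,\mathfrak j]'$ is congruent to $D$ modulo $\mathfrak r$.

The character $\operatorname{tr}\operatorname{ad}_{\mathfrak j}$ vanishes on $D'$ and on $\mathfrak c$, but is positive on $D$. So $D'\in\mathfrak c$. The eigenvalues of $D$ on $\mathfrak j/\mathfrak r$ are then both real and imaginary, hence zero.

It follows that $\mathfrak j_{\pm1/2}\subset\mathfrak r$, so their brackets are ad-nilpotent. But every nonzero element of $\mathfrak j_0$ acts semisimply and nontrivially on $\mathfrak j/\mathfrak k\cong\mathfrak g_-$. This proves the assertion.

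Consequently, the bracket of any two elements of the graph of $\mathsf P$ lies in $\mathfrak g_{-2}\oplus\mathfrak l$. The $\mathfrak g_0$-part of (4) now gives, for $X,X'\in\mathfrak g_{-1}$,
$$\Omega(X,X')\equiv\Psi(X,X'):=[X,\mathsf PX']-[X',\mathsf PX]\pmod{\mathfrak l}.\tag{7}$$

Let $\mathfrak h\supset\mathfrak l$ be the ideal $\mathfrak{so}(1,n-1)$, $\mathfrak{su}(1,n-1)$ or $\mathfrak{sp}(1,n-1)$ of $\mathfrak g_0$. It preserves the standard real scalar product $g$ on $\mathfrak g_{-1}$, and $\mathfrak g_0$ preserves $g$ up to scale. On $\mathfrak h$, the Killing form $B$ of $\mathfrak g$ is a nonzero multiple of the trace form of $\mathfrak g_{-1}$.

Kostant's lowest weight vectors show that harmonic forms of degree 2 lie in $\Lambda^2\mathfrak g_{-1}^*\otimes\mathfrak h$. For such a form, the cocycle condition gives the first Bianchi identity. So it has the pair symmetry of a Riemannian curvature tensor.

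Take $g$-dual bases $X_a,X^a$ of $\mathfrak g_{-1}$. For $R\in\Lambda^2\mathfrak g_{-1}^*\otimes\mathfrak g_0$, define a bilinear form on $\mathfrak h$ by
$$R^\flat(S,S')=\sum_aB\big(S',R(SX_a,X^a)\big).$$
The map $R\mapsto R^\flat$ is $\mathfrak g_0$-equivariant after twisting the target by a character.

By pair symmetry, a harmonic form of degree 2 is a symmetric bilinear form on $\mathfrak{so}(g)=\mathfrak h\oplus\mathfrak h^\perp$ with $\mathfrak h^\perp$ in its kernel. Up to a constant, $\flat$ restricts it to $\mathfrak h$. Hence $\Omega^\flat$ is symmetric and nonzero.

Define $\mathsf Q$ by $B(X,\mathsf PX')=g(X,\mathsf QX')$. For $S\in\mathfrak g_0$,
$$B(S,\Psi(X,X'))=g(SX,\mathsf QX')-g(SX',\mathsf QX).$$
By (7), $\Psi$ takes values in $\mathfrak h$, which is orthogonal to $E$. Taking $S=E$ shows that $\mathsf Q$ is symmetric. Therefore
$$\Psi^\flat(S,S')=\operatorname{tr}\big(\mathsf Q(SS'+S'S)\big)$$
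is symmetric too.

By (7), $(\Omega-\Psi)^\flat(S,S')=0$ whenever $S'$ has nonnegative $D$-weight, since such an $S'$ is orthogonal to $\mathfrak l$. By symmetry, the same holds when $S$ has nonnegative weight. If both weights are negative, the value is zero by $D$-invariance. So $\Omega^\flat=\Psi^\flat$.

Finally, $\Psi$ is the image of $\mathsf P\in\mathfrak p_+\otimes\mathfrak g$ under an equivariant linear map. By Kostant's multiplicity-one statement, $\mathfrak p_+\otimes\mathfrak g$ shares no irreducible constituent with the harmonic 2-forms. Hence $\Omega^\flat=0$, a contradiction.

This proves Theorem 2, and with it Theorem 1 and Corollary 3. ∎

## 5. Proof of Theorem 4

We use Čap's correspondence spaces [Ča]. Let $\mathfrak q\supset\mathfrak p$ be a maximal parabolic subalgebra, with crossed root $\beta$ and uncrossed root $\alpha$. Put $Q=PQ^0$, where $Q^0$ is the connected subgroup with Lie algebra $\mathfrak q$.

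A geometry $(\mathcal G\to N,\omega)$ of type $(G,Q)$ is also a Cartan geometry of type $(G,P)$ over $M=\mathcal G/P$, with the same curvature. It is normal by [Ča, §2]. If $N$ is closed, so is $M$.

The curvature takes values in $\Lambda^2\mathfrak q_+\otimes\mathfrak g$. The geometry over $M$ is regular in each of the following situations.

* The curvature takes values in $\Lambda^2\mathfrak q_+\otimes\mathfrak q$. For our algebras $2\alpha$ is not a root, so the $\mathfrak p$-degree is at least $1+1-1$.
* The type is $G_2$, the root $\beta$ is short, and the $\mathfrak q$-degree is at least 4. The coefficient of $\alpha$ in a weight of $\Lambda^2\mathfrak q_+\otimes\mathfrak g$ is at least $-2$, so the $\mathfrak p$-degree is at least 2.

**Lemma 9.** *Let $N$ be closed, let $\sigma$ be a section of $\mathcal G/Q_+\to N$, and let $\phi$ be an automorphism with $\phi(\sigma(x))=\sigma(\phi x)\exp Y$ for all $x$. If $Y$ is a nonzero element of $\mathbb R\alpha^\vee$ or of $\mathfrak g_{-\alpha}$, then $\phi$ is essential on $M$.*

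*Proof.* The Iwasawa decomposition in an $\mathfrak{sl}_2(\mathbb R)$-subgroup for the root $\alpha$ gives
$$\exp(nY)=k_n\exp(t_n\alpha^\vee)\,u_n,$$
with $k_n$ in a compact set, $u_n\in P_+$ and $|t_n|\to\infty$. A scale $s$ on $M$ descends to $\mathcal G/Q_+$, since $Q_+\subset P_+$. If $s$ were $\phi$-invariant, then
$$s(\sigma(x))=s\big(\sigma(\phi^nx)k_n\big)+t_n\lambda_*(\alpha^\vee).$$
The first term on the right is bounded. Also $\lambda_*(\alpha^\vee)\ne0$, because $\alpha$ is a root of $\mathfrak p_+$. This is a contradiction. ∎

For conformal structures and $(2,3,5)$-distributions, a global adapted frame defines a trivial underlying $Q_0$-structure. This structure prolongs functorially to a geometry of type $(G,Q)$ [CS, Theorem 3.1.14]. In the conformal case the curvature takes values in $\Lambda^2\mathfrak q_+\otimes\mathfrak q$. In the $(2,3,5)$ case it has degree at least 4, the degree of its only harmonic component.

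The same statements hold in the holomorphic category. A holomorphic normal geometry is normal as a real geometry, because the real and complex codifferentials are proportional on complex-bilinear cochains.

Let $\mathbb K=\mathbb R$ or $\mathbb C$, and let $\Lambda\subset SL_2(\mathbb K)$ be a cocompact lattice. Let $\mathsf e,\mathsf h,\mathsf f$ be the standard left-invariant frame on $\Lambda\backslash SL_2(\mathbb K)$, with
$$[\mathsf h,\mathsf e]=2\mathsf e,\qquad[\mathsf h,\mathsf f]=-2\mathsf f,\qquad[\mathsf e,\mathsf f]=\mathsf h.$$
Right translation by $\exp t\mathsf h$ sends this frame to $(e^{-2t}\mathsf e,\mathsf h,e^{2t}\mathsf f)$.

**The algebras $\mathfrak{so}(2,n)$ and $\mathfrak{so}_5(\mathbb C)$.** Define a metric by $g(\mathsf e,\mathsf f)=g(\mathsf h,\mathsf h)=1$, with all other products zero. Put $\eta=g(\mathsf h,\cdot)$. The Koszul formula gives
$$\mathrm{Ric}=-\tfrac32g+\eta\otimes\eta.$$
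The Cotton tensor evaluated on $(\mathsf e,\mathsf f,\mathsf h)$ is therefore $\pm d\eta(\mathsf e,\mathsf f)\ne0$. This gives nonflat conformal structures for $\mathfrak{so}(2,3)$ and $\mathfrak{so}_5(\mathbb C)$.

For $n>3$, take $\mathbb K=\mathbb R$ and form the product with a flat Riemannian torus $T^{n-3}$. The product is not conformally flat, because $g$ does not have constant curvature.

In every case the flow of $\mathsf h$ acts on the frame by a boost, whose generator is a nonzero multiple of $\alpha^\vee$. By Lemma 9, each of its nontrivial elements is essential on $M$.

**The algebras $\mathfrak g_{2(2)}$ and $\mathfrak g_2(\mathbb C)$.** Choose $t$ with $e^{2t}=(3+\sqrt5)/2$. The matrix $\operatorname{diag}(e^{-2t},e^{2t})$ is conjugate into $SL_2(\mathbb Z)$, so it preserves a cocompact lattice $\Lambda'\subset\mathbb K^2$. On $N=\Lambda\backslash SL_2(\mathbb K)\times\mathbb K^2/\Lambda'$, put
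$$X_1=\mathsf e+\partial_x,\qquad X_2=\mathsf f+\partial_y.$$
We have $[X_1,X_2]=\mathsf h$, $[\mathsf h,X_1]=2\mathsf e$ and $[\mathsf h,X_2]=-2\mathsf f$. So $X_1,X_2$ span a $(2,3,5)$-distribution.

Its local symmetry algebra contains $\mathfrak{sl}_2\oplus\mathbb K^2$. The centralizer of an $\mathfrak{sl}_2$ in $\mathfrak g_2(\mathbb C)$ is reductive of rank at most 1, so it contains no two-dimensional abelian subalgebra. The distribution is therefore not flat.

The map
$$(\Lambda g,x,y)\mapsto(\Lambda g\exp t\mathsf h,\ e^{-2t}x,\ e^{2t}y)$$
sends $(X_1,X_2)$ to $(e^{-2t}X_1,e^{2t}X_2)$. Lemma 9 applies with $Y\in\mathbb R\alpha^\vee$.

**The algebra $\mathfrak{sl}_3(\mathbb C)$.** Let $\mathfrak p$ be upper triangular, and let $\mathfrak q$ stabilize the first coordinate line. On $N=\mathbb C^2/\mathbb Z[i]^2$, with coordinates $(z,w)$, put
$$\eta=E_{21}\,dz+E_{31}\,dw+f(z)E_{32}\,dz,\qquad f(z)=\cos(2\pi\operatorname{Re}z).$$
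This form defines a Cartan connection on $N\times Q$. Along the identity section its curvature is $f_{\bar z}\,d\bar z\wedge dz\otimes E_{32}$, which is not identically zero.

The curvature function there lies in $\Lambda^2_{\mathbb R}(\mathbb CE_{12})\otimes\mathbb CE_{32}\subset\Lambda^2\mathfrak q_+\otimes\mathfrak q$. It is normal because $[E_{12},E_{32}]=0$.

The map $\phi(z,w)=(z,w+z)$ satisfies $\phi^*\eta=\mathrm{Ad}(\exp E_{32})\eta$. So $(x,q)\mapsto(\phi x,\exp(E_{32})q)$ is an automorphism. Lemma 9 applies with $Y=E_{32}\in\mathfrak g_{-\alpha}$.

All these geometries are real-analytic, and all are regular over $M$ by the two criteria above. ∎

## References

[Al] T. Aldape, *Failure of Lichnerowicz-type result in parabolic geometries of real rank at least 3*, arXiv:2509.12542.

[Alt] J. Alt, *Essential parabolic structures and their infinitesimal automorphisms*, SIGMA 7 (2011).

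[Ča] A. Čap, *Correspondence spaces and twistor spaces for parabolic geometries*, J. Reine Angew. Math. 582 (2005).

[CS] A. Čap and J. Slovák, *Parabolic Geometries I*, Math. Surveys Monogr. 154, AMS, 2009.

[CCM] J. Case, S. Curry and V. Matveev, *On the Lichnerowicz conjecture for CR manifolds with mixed signature*, arXiv:1802.00083.

[E] J. Erickson, *Higher rank parabolic geometries with essential automorphisms and nonvanishing curvature*, Transform. Groups 30 (2025).

[F1] C. Frances, *Sur le groupe d'automorphismes des géométries paraboliques de rang 1*, Ann. Sci. Éc. Norm. Supér. 40 (2007).

[F2] C. Frances, *About pseudo-Riemannian Lichnerowicz conjecture*, Transform. Groups 20 (2015).

[FM] C. Frances and K. Melnick, *The Lorentzian Lichnerowicz conjecture for real-analytic, three-dimensional manifolds*, arXiv:2108.07215.

[Fr] D. Fried, *Closed similarity manifolds*, Comment. Math. Helv. 55 (1980).

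[KT] B. Kruglikov and D. The, *The gap phenomenon in parabolic geometries*, J. Reine Angew. Math. 723 (2017).

[LMZ] T. Leistner, L. Mehidi and A. Zeghib, *Locally conformally homogeneous Lorentzian spaces*, arXiv:2602.02723.

[Me] L. Mehidi, *Conformal quotients of plane waves, and Lichnerowicz conjecture in a locally homogeneous setting*, arXiv:2503.08614.

[MP] K. Melnick and V. Pecastaing, *The conformal group of a compact simply connected Lorentzian manifold*, J. Amer. Math. Soc. 35 (2022).
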